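\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\LG{\mathbb{LG}}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\wt{\widetilde}
\newcommand\ov{\overline}

\begin{document}
\title{The periods of dual double EPW-sextics\\ via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
The sextic hypersurfaces of Eisenbud, Popescu and Walter~\cite{epw} have natural double covers. O'Grady showed in~\cite{og2} that the general such cover is a deformation of $(K3)^{[2]}$, and that the projective dual of a general EPW-sextic is again an EPW-sextic. In~\cite{dual} he computed the periods of the dual cover from those of the original one. We give a short proof of that theorem, based on the fact that intersection numbers on the common resolution of the two sextics are integers.

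We begin with the definitions. Let $V$ be a complex vector space of dimension $6$, and let $\LG(\wedge^3V)$ parametrize the subspaces $A\subset\wedge^3V$ which are Lagrangian for wedge product. Set
\[
Y_A:=\{[v]\in\PP(V)\mid A\cap(v\wedge\wedge^2V)\neq 0\}.
\]
Let $\LG(\wedge^3V)^0$ be the open set of those $A$ which contain no non-zero decomposable vector and meet each $v\wedge\wedge^2V$ in dimension at most $2$. The annihilator $A^\bot\subset\wedge^3V^\vee$ is Lagrangian too, and we put
\[
\LG(\wedge^3V)^{00}:=\{A\in\LG(\wedge^3V)^0\mid A^\bot\in\LG(\wedge^3V^\vee)^0\}.
\]
The following foundational results of~\cite{og2} (Theorem~(1.1), Propositions~(2.8) and~(3.1), Section~(4)) are all that we will assume about EPW-sextics. They are also the starting point of~\cite{dual}. Let $A\in\LG(\wedge^3V)^0$.
\begin{itemize}
\item[(E1)] $Y_A$ is a sextic hypersurface with transversal $A_1$-singularities along a smooth surface of degree $40$, and it is smooth elsewhere.
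\item[(E2)] There is a natural double cover $f_A\colon X_A\to Y_A$, \'etale over the smooth locus, where $X_A$ is a smooth deformation of $(K3)^{[2]}$. The class $h_A:=c_1(f_A^*\cO(1))$ has Beauville-Bogomolov square $2$.
\item[(E3)] Locally on $\LG(\wedge^3V)^0$ these covers form a smooth family, which is locally complete as a family of polarized varieties.
\item[(E4)] If $A\in\LG(\wedge^3V)^{00}$ then $Y_{A^\bot}$ is the projective dual of $Y_A$.
\end{itemize}

Next we introduce the period space. Let $\wt\Lambda:=U^3\oplus(-E_8)^2\oplus\ZZ e_2$, where $U$ is the hyperbolic plane and $(e_2,e_2)=-2$. In the first copy of $U$ choose a vector $u$ of square $2$ and a generator $e_1$ of its orthogonal. Then
\[
\Lambda:=u^\bot=U^2\oplus(-E_8)^2\oplus\ZZ e_1\oplus\ZZ e_2,\qquad (e_1,e_1)=(e_2,e_2)=-2,
\]
is an even lattice of signature $(2,20)$ and discriminant $4$. Let $\Gamma<O(\Lambda)$ consist of the restrictions of the isometries of $\wt\Lambda$ which fix $u$, and set
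\[
\cD_2:=\{[\sigma]\in\PP(\Lambda\otimes\CC)\mid(\sigma,\sigma)=0,\ (\sigma,\ov\sigma)>0\},\qquad \cQ_2:=\Gamma\backslash\cD_2.
\]
Let $r\in O(\Lambda)$ exchange $e_1$ and $e_2$ and be the identity on their orthogonal. The group $\Gamma$ has index $2$ in $O(\Lambda)$ and does not contain $r$, see Lemma~(\ref{lattice}). Hence $r$ induces an involution $\ov r$ of $\cQ_2$. We write $\cP(A)\in\cQ_2$ for the period point of $(X_A,h_A)$.

\begin{thm}[O'Grady~\cite{dual}]\label{main}
For every $A\in\LG(\wedge^3V)^{00}$ one has
\[
\cP(A^\bot)=\ov r\circ\cP(A).
\]
\end{thm}

In other words there is an integral Hodge isometry between the primitive second cohomology groups of $X_A$ and $X_{A^\bot}$, and its extension sending $h_A$ to $h_{A^\bot}$ is not integral.

The proof in~\cite{dual} starts from the observation that $Y_A$ and $Y_{A^\bot}$ have a common resolution $Z$. Since the periods sweep out an open subset of a quadric, $H^4(Z)$ yields a rational Hodge isometry $g$. Most of that paper is devoted to identifying $g$. One specializes to a divisor where $X_A$ is a moduli space of sheaves on a $K3$ surface and the dual cover degenerates, extends the period map across that divisor, and compares Mukai lattices. Two candidates for $g$ remain, and a monodromy operator coming from quartic surfaces excludes one of them.

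We know of no other published proof; the theorem is quoted from~\cite{dual} in~\cite{dk} and, recently, in~\cite{lb}. A similar passage from $H^4$ to $H^2$ is used for EPW cubes in~\cite{kkm}. The description of $X_A$ and $X_{A^\bot}$ as moduli spaces of objects in one $K3$ category~\cite{ppz,glz} explains $r$ as an exchange of two Mukai vectors, but it requires stability conditions on Kuznetsov components, and that line of work itself quotes the theorem.

We keep O'Grady's starting observation and replace everything after it. There are three steps. First we construct a \emph{complex} isometry $g$ matching the symplectic forms, and we prove that for primitive classes $x$ on $X_A$ and $y$ on $X_{A^\bot}$
\begin{equation}\label{key}
\int_Z x^2y^2=\epsilon\,(gx,y)^2+\frac{210-\epsilon}{22}\,(x,x)(y,y),
\end{equation}
where $\epsilon$ is a sign, which will turn out to be $+1$. Secondly, the left-hand side is an integer when $x$ and $y$ are integral, and this forces $g$ to be integral. Thirdly, let $e,e'$ be classes corresponding to $e_1$ on the two fourfolds. We exhibit two integral classes on $Z$ whose product is $8+(ge,e')^2/16$. Thus $4$ divides $(ge,e')$, which shows that $g\notin\Gamma$. The argument uses no moduli of sheaves, degeneration, monodromy or global Torelli theorem.

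Section~(\ref{periods}) contains the preliminaries on periods and lattices. In Section~(\ref{resolution}) we compute intersection numbers on $Z$ and produce the integral classes. The three steps are carried out in Section~(\ref{proof}).

\vskip 2mm
\noindent{\bf Notation:} We write $q(x):=(x,x)$, while $x^2$ always denotes a cup product. Cohomology has complex coefficients unless others are indicated, and a class is \emph{integral} if it comes from cohomology with integer coefficients.

\section{Periods and the lattice $\Lambda$}\label{periods}
\subsection{Periods}
Let $X$ be a deformation of $(K3)^{[2]}$. We use the following standard facts, see~\cite{beau} and Sections~(2)-(3) of~\cite{og3}. The Beauville-Bogomolov lattice $H^2(X;\ZZ)$ is isometric to $\wt\Lambda$, the space $H^4(X)$ is spanned by products of classes of degree $2$, and
\begin{equation}\label{fujiki}
\int_X abcd=(a,b)(c,d)+(a,c)(b,d)+(a,d)(b,c),\qquad a,b,c,d\in H^2(X).
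\end{equation}
A \emph{marking} of $X_A$ is an isometry $\psi\colon H^2(X_A;\ZZ)\to\wt\Lambda$ with $\psi(h_A)=u$. The period point $\cP(A)$ is the $\Gamma$-orbit of $\psi(H^{2,0}(X_A))\in\cD_2$.

Over a small ball $\cU\subset\LG(\wedge^3V)^0$ around $A$, parallel transport extends $\psi$ to all fibers and gives a holomorphic period map $\cU\to\cD_2$. By (E3) and the local Torelli theorem~\cite{beau}, which says that the period map of the universal deformation is a local isomorphism,
\begin{equation}\label{open}
\text{the image of $\cU\to\cD_2$ contains a non-empty open set.}
\end{equation}

\subsection{The lattice}
\begin{lmm}\label{lattice}
Let $\Lambda^\vee\subset\Lambda\otimes\QQ$ be the dual lattice.
\begin{itemize}
\item[(a)] $\Lambda$ is generated by isotropic vectors.
\item[(b)] If $v\in\Lambda^\vee$ and $q(v)\in2\ZZ$ then $v\in\Lambda$.
\item[(c)] $O(\Lambda)=\Gamma\sqcup\Gamma r$, and $(\gamma e_1,e_1)\equiv2\pmod 4$ for all $\gamma\in\Gamma$.
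\end{itemize}
\end{lmm}
\begin{proof}
Write $\Lambda=U\oplus M$, and let $a,b\in U$ be isotropic with $(a,b)=1$. For $m\in M$ the vector $m+a-\frac12q(m)b$ is isotropic. This gives~(a).

The elements of $\Lambda^\vee/\Lambda$ are the classes of $0$, $e_1/2$, $e_2/2$ and $(e_1+e_2)/2$. On them $q$ takes the values $0,-\frac12,-\frac12,-1$ modulo $2\ZZ$. This gives~(b), and it shows that an isometry of $\Lambda$ either fixes or exchanges $[e_1/2]$ and $[e_2/2]$; the isometry $r$ exchanges them.

Since $\wt\Lambda=\Lambda+\ZZ\frac{u+e_1}{2}$, an isometry $\gamma$ belongs to $\Gamma$ exactly when it fixes $[e_1/2]$. In that case $\gamma e_1=e_1+2v$ with $v\in\Lambda$, and $(\gamma e_1,e_1)=-2+2(v,e_1)$. As $(v,e_1)$ is even, (c) follows.
\end{proof}

\section{The common resolution}\label{resolution}
From now on we fix $A\in\LG(\wedge^3V)^{00}$ and drop it from the notation. Let $P:=h^\bot\subset H^2(X;\ZZ)$. The objects attached to $A^\bot$ are denoted $X',Y',h',P'$, and so on. Each statement of this section also holds with primed and unprimed symbols exchanged.

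\subsection{The fourfold $Z$}\label{fourfold}
By (E1) the hypersurface $Y$ is normal, hence $Y=X/\langle\phi\rangle$ where $\phi$ is the covering involution. The fixed locus of $\phi$ is the surface $F:=f^{-1}(\operatorname{sing}Y)$. Linearizing $\phi$ at a point of $F$, we get local coordinates $z_i$ on $X$ and $t_j$ on $\PP(V)$ in which
\begin{equation}\label{local}
f(z)=(z_1,z_2,z_3^2,z_3z_4,z_4^2),\qquad Y=\{t_3t_5=t_4^2\}.
\end{equation}
In particular $f$ identifies $F$ with $\operatorname{sing}Y$.

The Lefschetz hyperplane theorem applies to every hypersurface of $\PP^5$, so $H^2(X)^\phi=H^2(Y)=\CC h$. Therefore $\phi^*=-1$ on $P$. Since $\phi$ is the identity on $F$, we get
\begin{equation}\label{vanish}
x|_F=0,\qquad x\in P_\CC.
\end{equation}

Let $\wt X\to X$ be the blow-up of $F$, with exceptional divisor $R$. The involution $\phi$ lifts to $\wt X$, where its fixed locus is $R$. Thus
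\[
\pi\colon\wt X\longrightarrow Z:=\wt X/\langle\phi\rangle
\]
is a double cover of smooth projective fourfolds with ramification divisor $R$. By~(\ref{local}), $Z$ is the blow-up of $Y$ along $\operatorname{sing}Y$. The identification in the next lemma is O'Grady's, see Subsection~(4.1) of~\cite{dual}.

\begin{lmm}\label{gauss}
Both $Z$ and $Z'$ are identified with the closure in $Y\times Y'$ of the graph of the Gauss map of $Y$. On $\wt X$ the pull-backs of the two hyperplane classes satisfy
\begin{equation}\label{hprime}
h'=5h-2R.
\end{equation}
\end{lmm}
\begin{proof}
The Gauss map is given by the partial derivatives of an equation of $Y$. These are quintics, and by~(\ref{local}) they generate on $Y$ the ideal $(t_3,t_4,t_5)$ of $\operatorname{sing}Y$. Hence the closure of the graph is the blow-up $Z$. The ideal becomes $(z_3,z_4)^2$ on $X$ and $\cO(-2R)$ on $\wt X$, which gives~(\ref{hprime}). By (E4) and the biduality theorem (\cite{gkz}, Chapter~1, Theorem~(1.1)) the Gauss maps of $Y$ and $Y'$ are inverse to each other, so their graphs have the same closure.
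\end{proof}

We omit pull-back symbols and identify $H^*(Z)$ with the $\phi$-invariant subring of $H^*(\wt X)$; notice that $\int_Z=\frac12\int_{\wt X}$. In this way $R$, $[F]$ and the squares $x^2$ of classes $x\in P_\CC$ are classes on $Z$. Using $\wt X'\to Z$, so are the squares $y^2$ of classes $y\in P'_\CC$.

\subsection{Intersection numbers}
Let $\theta:=\sum_{i=1}^{22}x_i^2\in H^4(Z)$, where $\{x_i\}$ is an orthonormal basis of $P_\CC$. This class does not depend on the basis.

\begin{lmm}\label{numbers}
For $x,v\in P_\CC$ we have
\begin{gather}
\int_Zx^2v^2=(x,v)^2+\tfrac12q(x)q(v),\label{same}\\
\int_Zx^2h^2=q(x),\qquad\int_Zx^2hh'=5q(x),\qquad\int_Zx^2h'^2=25q(x),\label{mixed}\\
\int_Zh^2h'^2=70,\label{seventy}\\
\int_Z\theta\,x^2=12q(x),\qquad\int_Z\theta'x^2=210q(x).\label{trace}
\end{gather}
\end{lmm}
\begin{proof}
Formula~(\ref{fujiki}) gives~(\ref{same}) and the first equalities of~(\ref{mixed}) and~(\ref{trace}). By~(\ref{vanish}) we have $xR=0$ on $\wt X$, hence $xh'=5xh$. This gives the rest of~(\ref{mixed}).

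For the remaining two numbers we compute the class of $F$; compare Ferretti~\cite{fer}. Let $N$ be the normal bundle of $F$ in $\PP(V)$, which has rank $3$. By~(\ref{local}) the Hessian of an equation of $Y$ is a non-degenerate quadratic form on $N$ with values in $\cO(6)$. Thus $N\cong N^\vee(6)$, so that $c_1(N)=9h$ and $K_F=3h$ in $H^2(F)$. As $K_X=0$, we get $c_1(N_{F/X})=3h$.

By the key formula for blow-ups (\cite{ful}, Proposition~(6.7)(a)), the pull-back of $[F]$ to $\wt X$ is the push-forward from $R$ of the first Chern class of the line bundle $N_{F/X}/\cO_R(R)$. Together with~(\ref{hprime}) this gives
\begin{equation}\label{classF}
[F]=R(3h-R)=\tfrac14(5h^2+4hh'-h'^2).
\end{equation}
Now $\int_Zh^4=6$, and $\int_Zh^3h'=30$ because $h^3R=0$. Also $\int_Zh^2[F]=20$ by (E1). Multiplying~(\ref{classF}) by $4h^2$ we find $80=30+120-\int_Zh^2h'^2$, which is~(\ref{seventy}).

Finally we claim that in $H^4(X)$
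\begin{equation}\label{theta}
\theta=12h^2-\tfrac52[F].
\end{equation}
It suffices to pair both sides, on $X$, with the classes $h^2$, $hx$ and $x^2$, since these span $H^4(X)$. By~(\ref{fujiki}) and~(\ref{vanish}) the left-hand side gives $44$, $0$, $24q(x)$, and the right-hand side gives $144-100$, $0$, $24q(x)$. This proves the claim. The primed versions of~(\ref{classF}) and~(\ref{theta}), combined with~(\ref{mixed}), now give
\[
\int_Z\theta'x^2=\Bigl(12\cdot25-\tfrac58(125+20-1)\Bigr)q(x)=210q(x).\qedhere
\]
\end{proof}

\subsection{Integral classes}
An invariant integral class on $\wt X$ need not be integral on $Z$: in general only its double is. The next lemma gains the missing factor $2$. It is a special case of the relative Wu formula of Atiyah and Hirzebruch~\cite{ah}, and we deduce it from the classical formula.

\begin{lmm}\label{wu}
For $a\in H^2(\wt X;\ZZ)$ the class $a\cdot\phi^*a-\frac12(a+\phi^*a)R$ is integral on $Z$.
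\end{lmm}
\begin{proof}
Put $b:=\pi_*a$ and $w:=b^2-\pi_*(a^2+aR)\in H^4(Z;\ZZ)$. Since $\pi^*\pi_*=1+\phi^*$, the class in the statement is $w/2$. By Poincar\'e duality it suffices to show that $\int_Zwz$ is even for all $z\in H^4(Z;\ZZ)$.

Wu's formula (\cite{ms}, Theorem~(11.14)) says that on a compact complex fourfold $M$ the Steenrod square $Sq^2\colon H^6(M;\ZZ/2)\to H^8(M;\ZZ/2)$ is multiplication by $c_1(M)$. Apply it to $bz$ on $Z$ and to $a\,\pi^*z$ on $\wt X$. Expand by Cartan's formula, recalling that $Sq^1$ kills integral classes and that $Sq^2$ is the cup square in degree $2$. Since $c_1(\wt X)=\pi^*c_1(Z)-R$, we obtain modulo $2$
\begin{align*}
b^2z&\equiv b\,\bigl(Sq^2z+c_1(Z)z\bigr),\\
(a^2+aR)\,\pi^*z&\equiv a\,\pi^*\bigl(Sq^2z+c_1(Z)z\bigr).
\end{align*}
By the projection formula the right-hand sides have the same integral. Hence so do the left-hand sides, i.e.\ $\int_Zwz$ is even.
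\end{proof}

\begin{crl}\label{integral}
The following classes are integral on $Z$:
\begin{itemize}
\item[(a)] $x^2$, for every $x\in P$;
\item[(b)] $\frac14(hh'-e^2)$, for every $e\in P$ such that $\frac12(h+e)\in H^2(X;\ZZ)$.
\end{itemize}
\end{crl}
\begin{proof}
For $a=x$ the class of Lemma~(\ref{wu}) is $-x^2$. For $a=\frac12(h+e)$ we have $\phi^*a=\frac12(h-e)$, and by~(\ref{hprime}) the class is
\[
\tfrac14(h^2-e^2)-\tfrac12hR=\tfrac14(hh'-e^2)-h^2.
\]
Since $h$ is pulled back from $\PP(V)$, the class $h^2$ is integral on $Z$.
\end{proof}

\section{Proof of Theorem~(\ref{main})}\label{proof}
\subsection{A complex isometry}
The use of~(\ref{open}) below follows Subsection~(4.1) of~\cite{dual}. Because we ask only for a complex isometry, we can obtain it by the standard device of comparing Gram matrices.

\begin{prp}\label{isometry}
There exist an isometry $g\colon P_\CC\to P'_\CC$ with $g(H^{2,0}(X))=H^{2,0}(X')$ and a sign $\epsilon=\pm1$ such that~(\ref{key}) holds for all $x\in P_\CC$ and $y\in P'_\CC$.
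\end{prp}
\begin{proof}
Let $\cU\subset\LG(\wedge^3V)^{00}$ be a small ball around $A$. By (E3) the fourfolds $X_s,X'_s$, for $s\in\cU$, form smooth families with involutions, and the fixed loci are smooth over $\cU$. Hence the constructions of Subsection~(\ref{fourfold}) give a diagram of smooth proper families over $\cU$, with fibers
\[
X_s\longleftarrow\wt X_s\longrightarrow Z_s\longleftarrow\wt X'_s\longrightarrow X'_s.
\]
Parallel transport identifies their cohomology rings with those at $s=A$, compatibly with the maps of the diagram.

Choose holomorphically varying generators $\sigma_s\in P_\CC$ of $H^{2,0}(X_s)$ and $\sigma'_s\in P'_\CC$ of $H^{2,0}(X'_s)$. Their squares are non-zero elements of $H^{4,0}(Z_s)\subset H^{4,0}(\wt X_s)\cong\CC$. The ratio of the squares is a nowhere vanishing holomorphic function on $\cU$, so it has a square root. After rescaling we may therefore assume that $\sigma_s^2=(\sigma'_s)^2$. Since $\sigma_s$ and $\sigma'_s$ are isotropic, (\ref{same}) gives
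\[
(\sigma_s,\sigma_t)^2=\int_Z\sigma_s^2\,\sigma_t^2=(\sigma'_s,\sigma'_t)^2,\qquad s,t\in\cU.
\]
Holomorphic functions on $\cU\times\cU$ form an integral domain, so $(\sigma_s,\sigma_t)=\epsilon(\sigma'_s,\sigma'_t)$ for a constant sign $\epsilon$. If $\epsilon=-1$, multiply $\sigma'_s$ by $\sqrt{-1}$. In both cases we now have
\begin{equation}\label{gram}
(\sigma_s,\sigma_t)=(\sigma'_s,\sigma'_t),\qquad\sigma_s^2=\epsilon\,(\sigma'_s)^2.
\end{equation}

By~(\ref{open}) the points $[\sigma_s]$ are Zariski dense in the smooth quadric $\{q=0\}\subset\PP(P_\CC)$. In particular there is a basis $\sigma_{s_1},\dots,\sigma_{s_{22}}$ of $P_\CC$. The vectors $\sigma'_{s_i}$ have the same non-degenerate Gram matrix, so $g(\sigma_{s_i}):=\sigma'_{s_i}$ defines an isometry. For every $s$ the vectors $g(\sigma_s)$ and $\sigma'_s$ have the same products with the basis $\{\sigma'_{s_i}\}$, hence they are equal. Taking $s=A$ we see that $g(H^{2,0}(X))=H^{2,0}(X')$.

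By~(\ref{gram}) the quadratic map $x\mapsto x^2-\epsilon(gx)^2$ vanishes at every $\sigma_s$, and so on the whole quadric. Each of its coordinates is therefore a constant multiple of $q$. Thus there exists $\eta\in H^4(Z)$ such that
\begin{equation}\label{eta}
x^2=\epsilon\,(gx)^2+q(x)\,\eta,\qquad x\in P_\CC.
\end{equation}
Summing over an orthonormal basis we get $\theta=\epsilon\theta'+22\eta$. By the primed version of~(\ref{trace}),
\[
\int_Z\eta\,y^2=\frac{210-12\epsilon}{22}\,q(y),\qquad y\in P'_\CC.
\]
Multiplying~(\ref{eta}) by $y^2$ and using~(\ref{same}), we obtain
\[
\int_Zx^2y^2=\epsilon\,(gx,y)^2+\Bigl(\frac\epsilon2+\frac{210-12\epsilon}{22}\Bigr)q(x)q(y),
\]
which is~(\ref{key}).
\end{proof}

\subsection{The isometry is integral}
\begin{prp}\label{gintegral}
The isometry of Proposition~(\ref{isometry}) maps $P$ onto $P'$.
\end{prp}
\begin{proof}
Write the bilinear form $B(x,y):=(gx,y)$ in bases of the lattices $P,P'\cong\Lambda$. Let $x\in P$ and $y\in P'$. By Corollary~(\ref{integral})(a) the left-hand side of~(\ref{key}) is an integer. Hence $B(x,y)^2$ is rational, and it is an integer if $x$ is isotropic.

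It follows that the polynomial $B^2$ has rational coefficients. Every automorphism of the field $\CC$ therefore sends $B$ to $\pm B$, so the ratios of the coefficients of $B$ are rational. Thus $B=\lambda B_0$, where $\lambda\in\CC^*$ and $B_0$ is a bilinear form with coprime integer coefficients.

By Lemma~(\ref{lattice})(a) the integers $B_0(x,y)$ with $x$ isotropic have no common factor. For each of them $\lambda^2B_0(x,y)^2\in\ZZ$, and hence $\lambda^2\in\ZZ$. Since $g$ is an isometry and $\Lambda$ has rank $22$ and discriminant $4$,
\[
4=|\det B|=|\lambda^2|^{11}\,|\det B_0|.
\]
This forces $\lambda^2=\pm1$. If $\lambda^2=-1$, then $g/\lambda$ is a real linear isomorphism which changes the sign of $q$; that is impossible in signature $(2,20)$. Hence $\lambda=\pm1$, and $g(P)$ is contained in the dual lattice of $P'$.

The vectors of $g(P)$ have even square, so $g(P)\subset P'$ by Lemma~(\ref{lattice})(b). The two lattices have the same discriminant, so they are equal.
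\end{proof}

\subsection{Conclusion}
Choose markings $\psi,\psi'$ of $X,X'$. By Propositions~(\ref{isometry}) and~(\ref{gintegral}) the map $\gamma:=\psi'\circ g\circ\psi^{-1}$ belongs to $O(\Lambda)$, and it sends $\psi(H^{2,0}(X))$ to $\psi'(H^{2,0}(X'))$. It remains to prove that $\gamma\in\Gamma r$.

Let $e:=\psi^{-1}(e_1)$ and $e':=(\psi')^{-1}(e_1)$, and consider the integer
\[
n:=(ge,e')=(\gamma e_1,e_1).
\]
Since $\frac12(u+e_1)\in\wt\Lambda$, Corollary~(\ref{integral})(b) shows that $\frac14(hh'-e^2)$ and $\frac14(hh'-e'^2)$ are integral on $Z$. We have $q(e)=q(e')=-2$, so (\ref{seventy}), (\ref{mixed}) and~(\ref{key}) give
\[
\int_Z(hh'-e^2)(hh'-e'^2)=70+10+10+\epsilon n^2+\frac{2(210-\epsilon)}{11}\ \in\ 16\ZZ.
\]
For $\epsilon=-1$ this number is not an integer. Thus $\epsilon=1$ and the number equals $128+n^2$, so $4$ divides $n$. By Lemma~(\ref{lattice})(c) we conclude that $\gamma\notin\Gamma$, i.e.\ $\gamma\in\Gamma r$. Therefore $\cP(A^\bot)=\ov r\circ\cP(A)$. Since $A\in\LG(\wedge^3V)^{00}$ was arbitrary, Theorem~(\ref{main}) is proved.\qed

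\end{document}
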